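\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\m}{\setminus}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Families of curves with trivial monodromy]{On the local triviality of families of curves with trivial monodromy}
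\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We replace the purity hypothesis in the fibration theorem of Parameswaran and Tib\u ar by a necessary and sufficient condition, extend the theorem to families of curves over a base of any dimension, and classify these families. On arbitrary surfaces we prove a sharp bound for the number of fibres which are reducible, or atypical in spite of trivial local monodromy.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A polynomial $\bC^2\to\bC$ with irreducible fibres and trivial monodromy group is a coordinate. This result of Dimca \cite{Di} builds on work of Miyanishi and Sugie \cite{MS} and on Kaliman's bound \cite{Kal} for the number of reducible fibres.

Parameswaran and Tib\u ar \cite{PT} replaced $\bC^2$ by a nonsingular quasi-projective surface $X$ which is $H^2$-pure and $H^3$-pure, where \emph{$H^k$-pure} means that $H^k(X)$ is pure of weight $k$. Let $f$ map such a surface onto an affine curve, with connected general fibre $F$. Their fibration theorem \cite[Theorem 5.3]{PT} assumes trivial monodromy and irreducible fibres. It says that the fibres are diffeomorphic, that $f$ is locally trivial if they are reduced, and that they are reduced unless $F$ is $\bC$, $\bC^*$ or an elliptic curve. They also bound the number of reducible fibres by $b_2(X)+\delta-1$, where $\delta$ is the number of horizontal components of the divisor at infinity \cite[Theorem 4.1]{PT}.

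Purity cannot simply be omitted from the fibration theorem, as the function $x$ on $\bC^2\m\{y(y-x)=0\}$ shows. Nor is it necessary, as $\bC^*\times\bC^*\to\bC^*$ shows. We find the exact condition, in every dimension, in terms of the numbers
\[
\iota_k(X):=\dim H^k(X)/W_kH^k(X),
\]
which measure the failure of purity.

Let $f:X\to B$ be a morphism of nonsingular quasi-projective varieties whose fibres are irreducible curves, and let $n=\dim B$. Suppose first that the cohomology of $B$ injects into that of every dense Zariski open subset, as it does for all affine curves and for $\bC^n$. Our main result, Theorem \ref{t:main}, is the equivalence of three conditions:
\begin{itemize}
\item the monodromy is trivial, and $\iota_k(X)\le\iota_k(B\times F)$ for $k=2$ and for $k=3,5,\dots,2n+1$;
\item $X$ has the Betti numbers of $B\times F$;
\item $f$ belongs to an explicit list of fibre bundles and Seifert-type fibrations.
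\end{itemize}
For an arbitrary base the same holds when the first two conditions are tested over small Zariski open sets. The fibration theorem of \cite{PT} is the case $n=1$, $\iota_2(X)=\iota_3(X)=0$. Over $\bC^n$ we also recover the algebraic conclusion of Dimca's theorem: if the fibres are reduced, trivial monodromy and purity together are equivalent to $X\simeq\bC^n\times F$ over $\bC^n$ (Corollary \ref{c:affinespace}).

The criteria of Zaidenberg \cite[Lemma 3.2]{Za} for surfaces, and of Joi\c ta and Tib\u ar \cite{JT} for submersions in any dimension, assume that the total space is Stein and compare the topology of all the fibres. We need no Stein hypothesis, we allow singular and multiple fibres, and we use only the cohomology of $X$, $B$ and $F$. For affine maps with general fibre $\bC$ and integral fibres, local triviality is due to Kambayashi and Miyanishi \cite{KM}. Related results on Betti numbers of compact fibrations are in \cite{HV}, and on affine surfaces with the cohomology of a curve in \cite{Ro}.

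In \S\ref{s:monodr} we describe the generic structure of a family with trivial monodromy and give the list. In \S\ref{s:envelope} we show that, if no class of $H^1(F)$ dies over a divisor of $B$, then $X$ is obtained from a regular model by deleting a subset of codimension at least two. In \S\ref{s:weights} we show that dying classes and deleted subsets both create cohomology of too high a weight, and we prove the main theorem. Examples there show that the global criterion fails over a general affine base, and that the theorem fails for fibres of dimension two.

In \S\ref{s:bound} we treat arbitrary surfaces with arbitrary monodromy. The values at which the fibre is irreducible and the local monodromy is trivial, but the conclusion of the fibration theorem fails, number at most $\iota_2(X)+\iota_3(X)$. Together with the reducible fibres they number at most $b_2(X)+b_3(X)+\delta-1$, and this is sharp (Theorem \ref{t:count}). On pure surfaces the fibration theorem thus becomes a statement about a single fibre, of the kind known for polynomials from \cite{ACD, NN}. We also note that the Shioda--Tate formula removes the purity hypothesis from \cite[Theorem 4.1]{PT} and turns it into an equality.

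\section{Open and projective fibres under trivial monodromy}\label{s:monodr}

Varieties are complex and irreducible, and cohomology has coefficients in $\bC$. Local triviality is meant in the $C^\infty$ sense.

A \emph{family of curves} is a morphism $f:X\to B$ of nonsingular quasi-projective varieties such that every fibre $F_b$ is an irreducible curve, possibly singular or non-reduced. We write $n=\dim B\ge1$, $K=\bC(B)$ and $X_{B'}=f^{-1}(B')$. The map $f$ is flat and surjective. For a prime divisor $W\subset B$ we have $f^*W=m_WE_W$ with $E_W$ prime, and $m_W=1$ for all but finitely many $W$.

Fix a dense Zariski open set $U\subset B$ so small that $X_U$ is the complement of a finite \'etale multisection in a smooth projective family $\bar X_U\to U$, and that $X_U$ itself contains a finite \'etale multisection. The general fibre $F$ is a projective curve $\bar F$ of genus $g$ with $r\ge0$ punctures. We write $\Mon f=1$ if $\pi_1(U)$ acts trivially on $H^1(F)$, which does not depend on $U$. We shall often assume:
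\begin{equation}\label{eq:star}
\text{every divisorial component of $B\m U$ has zero class in $H^2(B)$.}
\end{equation}
This condition passes to open subsets of $B$, and it holds on a Zariski neighbourhood of any given point.

\begin{lemma}\label{l:lift}
The sequence $0\to H^1(B)\to H^1(X)\to H^1(F)$ is exact. If $\Mon f=1$ and \eqref{eq:star} holds, then $H^*(X)\to H^*(F)$ is onto.
\end{lemma}

\begin{proof}
The multisection in $X_U$ makes $H^2(U)\to H^2(X_U)$ injective. The Leray spectral sequence therefore gives an exact sequence
\[
0\to H^1(U)\to H^1(X_U)\to H^1(F)^{\pi_1(U)}\to0 .
\]
A class of $H^1(X_U)$ extends to $X$, uniquely, if and only if its residues along the $E_W$ vanish, and similarly on $B$. Moreover $\Res_{E_W}f^*a=m_W\Res_Wa$. This proves the first claim.

Under \eqref{eq:star}, each divisorial component $W$ of $B\m U$ admits a class $a_W\in H^1(B\m W)$ with residue $1$. Subtracting multiples of the $f^*a_W$ cancels the residues of any class of $H^1(X_U)$ without changing its restriction to $F$. Finally, an ample class spans $H^2(F)$.
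\end{proof}

\begin{lemma}\label{l:generic}
Let $\Mon f=1$. Then the punctures form sections $\sigma_1,\dots,\sigma_r$ of $\bar X_U\to U$.
\begin{enumerate}
\item If $g=1$ and $r=0$, then $X_U$ is a torsor under a constant elliptic curve.
\item If $g\ge1$ and $2g-2+r>0$, then $\bar X_U\simeq U\times\bar F$ over $U$. If $r\ge2$, this isomorphism may be chosen so that the $\sigma_i$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Small loops around distinct punctures have distinct classes in $H_1(F)$, so the monodromy fixes each puncture. It also acts trivially on $H^1(\bar F)\subset H^1(F)$. By the global invariant cycle theorem \cite{De}, the polarised Hodge structures of the projective fibres are constant. Choose a level $3$ structure. By Torelli's theorem, the map from $U$ to the fine moduli space of curves (of elliptic curves, for the Jacobian family, if $g=1$) is constant. This gives (a) and the product decomposition in (b). If $g=1$ we take $\sigma_1$ as origin.

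Let $i\ne j$. By Lemma \ref{l:lift} over $U$, some class in $H^1(X_U)$ has residues $1$ and $-1$ along $\sigma_i$ and $\sigma_j$, and no other residue. So these two graphs are homologous in $U\times\bar F$. Comparing K\"unneth components gives $\sigma_i^*=\sigma_j^*$ on $H^1(\bar F)$. Hence the map $\sigma_i-\sigma_j:U\to\operatorname{Jac}\bar F$ pulls every holomorphic $1$-form back to an exact form. That form extends holomorphically to a smooth compactification of $U$, so it is zero. Thus $\sigma_i-\sigma_j$ is a constant $c\ne0$, which settles the case $g=1$.

If $g\ge2$ and $\sigma_j$ were not constant, translation by $c$ would preserve $\bar F\subset\operatorname{Jac}\bar F$. It would act there without fixed points and trivially on cohomology, contradicting the Lefschetz formula.
\end{proof}

\begin{remark}
Let $E$ be an elliptic curve. The projection of $\{(x,y)\in(E\m0)^2: x\ne y\}$ to $E\m0$ has horizontal components of degree one and trivial projective monodromy. By Lemma \ref{l:generic} its monodromy is not trivial. This is an example of the kind requested in \cite[Question 2.9]{PT}.
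\end{remark}

\begin{definition}\label{d:standard}
A family of curves is \emph{standard} if it is of one of the following types.
\begin{itemize}
\item[(S1)] $f$ is smooth and proper with fibres $\bP^1$.
\item[(S2)] $f$ is affine and every fibre, with reduced structure, is isomorphic to $\bC$.
\item[(S3)] A group $G$, which is $\bC^*$ or an elliptic curve, acts on $X$, freely over a dense open subset of $B$, and its orbits are the fibres.
\item[(S4)] $2g-2+r>0$, and $X$ is the complement in $B\times\bar F$ of $r$ disjoint graphs of morphisms $B\to\bar F$. These morphisms are constant if $g\ge1$ and $r\ge2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:standard}
Let $f$ be standard. Then $\Mon f=1$, and the reduced fibres are nonsingular and diffeomorphic to $F$. The map $f$ is locally trivial if and only if its fibres are reduced, which can fail only in types {\rm(S2)} and {\rm(S3)}.
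\end{proposition}

\begin{proof}
Types (S1) and (S4) are locally trivial by Ehresmann's theorem. In (S4), either $X$ is a product, or $H^1(F)=H^1(\bar F)$, or $H_1(F)$ is spanned by the loops around the punctures. In each case $\Mon f=1$.

In (S2) we have $H^1(F)=0$. If the fibres are reduced, then $f$ is a Zariski locally trivial bundle by \cite[Theorem 1]{KM}.

In (S3) the orbit maps $G\to X$ are homotopic to each other, and each is a finite covering of a fibre. This gives the first two claims. If the fibres are reduced, then $f$ has local analytic sections $S$. The map $G\times S\to X$ is a local biholomorphism onto a union of fibres and is injective on a dense open set, so it is a trivialisation.

Conversely, a locally trivial map is a submersion, so its fibres are reduced.
\end{proof}

\section{Envelopes of non-degenerate families}\label{s:envelope}

\begin{definition}
A family $f$ is \emph{degenerate along} a prime divisor $W\subset B$ if, for some Zariski open $B'\subset B$ meeting $W$, a class in $H^1(X_{B'})$ is non-zero on $F$ but zero on the nonsingular part of the general reduced fibre over $W$. If there is no such $W$, we call $f$ \emph{non-degenerate}.
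\end{definition}

Only components of $B\m U$ can be degenerate. A non-degenerate family has the following two properties, for every $W$.
\begin{itemize}
\item[(N1)] If $u\in\bC(X)$ is a non-constant unit on the generic fibre and $\ord_{E_W}u=0$, then $u$ is non-constant on the general fibre over $W$.
\item[(N2)] If a morphism $\pi$ from $X$ to a projective curve of positive genus is non-constant on $F$, then it is non-constant on the general fibre over $W$.
\end{itemize}
Indeed, the definition applies to $du/u$ and to the pull-back by $\pi$ of a non-zero class in $H^1$.

\begin{definition}
An \emph{envelope} of $f$ is a morphism $f':X'\to B$ from a normal quasi-projective variety, together with an open embedding $X\subset X'$ over $B$, subject to two conditions. First, $X'\m X$ is finite in each fibre and empty over a dense open subset of $B$. Second:
\begin{itemize}
\item if $b_1(F)>0$, then $X'$ is nonsingular and $f'$ is standard;
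\item if $F\simeq\bC$ (resp.\ $\bP^1$), then $f'$ is affine (resp.\ projective) and all its reduced fibres are isomorphic to $F$.
\end{itemize}
\end{definition}

Thus $X'\m X$ has codimension at least two, and a standard family is its own envelope.

\begin{theorem}\label{t:envelope}
A non-degenerate family of curves with $\Mon f=1$ has an envelope $X'$. If $X'=X$, then $f$ is standard.
\end{theorem}

\begin{proof}
We use repeatedly that rational maps from nonsingular varieties to projective curves of positive genus are regular. We also use that a birational morphism of nonsingular varieties which contracts no divisor is an open embedding, since its Jacobian has no zeros. We shrink $U$ when needed.

\smallskip\noindent
\textit{Case $g\ge1$ and $2g-2+r>0$.}
By Lemma \ref{l:generic}(b) we have a birational morphism $(f,\pi):X\to B\times\bar F$, and the $\sigma_i$ extend to $B$. By (N2) no divisor is contracted, so $(f,\pi)$ is an open embedding. Its image meets the irreducible graph of $\sigma_i$ in an open subset which is empty over $U$, hence empty. The complement $X'$ of the graphs is of type (S4).

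\smallskip\noindent
\textit{Case $g=0$ and $r\ge3$.}
Choose a coordinate $y$ on the generic fibre with $\sigma_1=0$, $\sigma_2=1$ and $\sigma_r=\infty$. For distinct $i,j<r$, the three functions
\[
y-\sigma_i,\qquad \sigma_j-y,\qquad \sigma_i-\sigma_j
\]
have sum zero. The ratio of any two is a non-constant unit on the generic fibre. If their orders along $E_W$ were not all equal, exactly two would have the least order, and their ratio would be $-1$ on $E_W$. This contradicts (N1).

So the three orders agree. Taking $i=1$ and $j=2$, and then $i=1$ and any $j$, shows that all of them are zero. Therefore the $y-\sigma_i$ are units on $X$ and the $\sigma_i-\sigma_j$ are units on $B$. Thus $(f,y)$ is a birational morphism from $X$ to a family $X'$ of type (S4). It contracts no divisor, by (N1) for $u=y$, so it is an open embedding.

\smallskip\noindent
\textit{Case $F\simeq\bC^*$ or $F$ elliptic.}
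By Lemma \ref{l:generic}, $X_U$ is a torsor under $G=\bC^*$ or under an elliptic curve $G$. We construct a principal $G$-bundle $P\to B$ and a $B$-morphism $\varphi:X\to P$ which over $U$ is the quotient by the $N$-torsion subgroup $G[N]$, for some $N$.

If $G$ is elliptic, let $N$ be the order of the generic torsor. Its quotient by $G[N]$ is then trivial, and we take $P=B\times G$. If $G=\bC^*$, write $X_U=U\times\bC^*$ with coordinate $y$, and let $N$ be a common multiple of the $m_W$. Then $\dv y^N=f^*\Delta$ for a divisor $\Delta$ on $B$. The maps $(f,y^N/h)$, where $h$ runs over local equations of $\Delta$, glue to a morphism $\varphi$ into a principal $\bC^*$-bundle $P$. In both cases $\varphi$ contracts no divisor, by (N2) or (N1).

Let $G$ act on $P$ through its $N$-th power map, and let $X'$ be the normalisation of $P$ in $\bC(X)$. The action on $X_U$ extends to $X'$, because $G\times X'$ is normal and $X'\to P$ is finite. Since $X'/G[N]=P$, the orbits in $X'$ are the fibres over $B$.

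The birational morphism $X\to X'$ contracts no divisor, so it is a local isomorphism in codimension one. Hence the vector field $\xi$ which generates the action is regular on $X$. It satisfies $df(\xi)=0$, while $d\varphi(\xi)$ vanishes nowhere. So $\varphi$ is non-constant on every fibre, and therefore quasi-finite. By Zariski's Main Theorem, $X\to X'$ is an open embedding. Finally $X'=G\cdot X$ is nonsingular, and it is of type (S3).

\smallskip\noindent
\textit{Case $F\simeq\bC$ or $F\simeq\bP^1$.}
We identify $F$ with $\bC$ or $\bP^1$, and fix a common multiple $M$ of the $m_W$.

\smallskip\noindent
\emph{Step 1: local construction.}
Let $b\in B$, and let $p$ be a nonsingular point of the reduced fibre over $b$. Take a nonsingular hypersurface through $p$ transverse to that curve. It is quasi-finite over $B$ at $p$. After replacing $B$ by a connected \'etale neighbourhood of $b$, we obtain from it a divisor $S\subset X$ which is finite and surjective over $B$ and meets $F_b$ only at $p$ \cite[18.12.1]{EGA}. If $F=\bP^1$, construct a second such divisor $S'$ through a point $p'\ne p$, and shrink $B$ so that $S\cap S'=\emptyset$. Both have degree over $B$ equal to the multiplicity of $F_b$. If $F=\bC$, put $S'=0$.

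The divisor $S-S'$ is principal on the generic fibre, which is an affine line or a conic. So $M(S-S')$ is linearly equivalent to the pull-back of a divisor of $B$. After shrinking $B$ around $b$, we get a morphism
\[
z:X\to F,\qquad \dv z=M(S-S').
\]
The zero set of $z$ meets every fibre in a finite non-empty set. Hence $(f,z):X\to B\times F$ is quasi-finite, and it is finite over a dense open subset of $B$. So $X$ is open in the normalisation $X'$ of $B\times F$ in $\bC(X)$, and equals it over that subset.

Every component of the zero divisor of $z$ on $X'$ is finite over $B\times\{0\}$, so it dominates $B$. Since $S$ is proper over $B$, this zero set is exactly $S$. Every component of a fibre of $X'\to B$ is a curve mapping onto $F$, so it meets $S\subset X$. Thus the fibres of $X'$ are the closures of those of $X$, and $X'\m X$ is finite in each of them.

\smallskip\noindent
\emph{Step 2: gluing.}
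The variety $X'$ is normal and $X'\m X$ has codimension at least two. If $F=\bC$, it follows that $X'=\operatorname{Spec}_Bf_*\cO_X$. If $F=\bP^1$, fix an ample line bundle $L$ on the original $X$. As in Step 1, near $b$ a power of $L$ is isomorphic to a positive power of $z^*\cO(1)$, which is relatively ample on $X'$. So $X'=\operatorname{Proj}_B\bigoplus_kf_*L^{\ell k}$ for all sufficiently divisible $\ell$.

These formulas do not involve $S$ or $S'$, and they commute with \'etale base change. Finitely many neighbourhoods as in Step 1 cover the original base. The formulas therefore define $X'\supset X$ over all of it, affine or projective over $B$.

\smallskip\noindent
\emph{Step 3: the reduced fibre $\Lambda$ of $X'$ over $b$ is isomorphic to $F$.}
As in \cite{GKMMR}, we first pull $X'$ back to a nonsingular curve $T$ through $b$ which meets $U$, and normalise the component dominating $T$. This normal surface is finite and surjective over $T\times F$, and it has general fibre $F$. The components of its fibres have normalisation $F$ \cite[Ch.~3, \S1.4]{Mi}, and those over $b$ map finitely onto $\Lambda$. Hence the normalisation of $\Lambda$ is $F$. Let $x$ be a coordinate on it, with $x(p')=\infty$ if $F=\bP^1$.

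By transversality, $z$ restricts to a non-zero multiple of $(x-x(p))^M$. This function is therefore regular on $\Lambda$, away from $p'$ if $F=\bP^1$. Now keep $M$ and $p'$ fixed and let $p$ vary. The functions $(x-x(p))^M$ span all polynomials of degree at most $M$, so $x$ itself is regular there. As $p'$ is a nonsingular point, $\Lambda\simeq F$. Thus $X'$ is an envelope.

\smallskip\noindent
\emph{Step 4: the case $X'=X$.}
If $F=\bC$, then $f$ is of type (S2). Let $F=\bP^1$, and let $\Lambda$ have multiplicity $m$. Then $-K_X\cdot\Lambda=2/m$, so $m\le2$.

Suppose $m=2$. The normal bundle of $\Lambda$ has rank $n$ and degree $-1$, so its Euler characteristic is $n-1$. Hence $\Lambda$ moves in a family of dimension at least $n-1$ \cite[II.1.14]{Ko}. Its small deformations are again contracted by $f$ and have $K_X$-degree $-1$, so they support double fibres. Double fibres thus occur over a divisor of $B$. Over a general curve in $B$ we get a nonsingular ruled surface with a multiple fibre, which is impossible.

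So all fibres are generically reduced. They are Cohen--Macaulay, hence reduced, and $f$ is of type (S1).
\end{proof}

\section{Weights and local triviality}\label{s:weights}

\begin{definition}
A nonsingular variety $B$ has \emph{coniveau zero} if $H^*(B)\to H^*(B')$ is injective for every dense Zariski open $B'\subset B$.
\end{definition}

This implies \eqref{eq:star}. A curve has coniveau zero exactly when it is affine. Further examples are $\bC^n$ and all $\bQ$-acyclic varieties. So are tori and complements of hyperplane arrangements, whose cohomology is spanned by logarithmic forms. For an arbitrary nonsingular $B$ we have a substitute, due to Bloch and Ogus \cite{BO}:
\begin{equation}\label{eq:BO}
\begin{gathered}
\text{a class in $H^*(B)$ which vanishes on a dense Zariski open set}\\
\text{vanishes on a Zariski neighbourhood of each point.}
\end{gathered}
\end{equation}

Three remarks delimit what can be proved.

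\begin{remark}\label{r:base}
\emph{Global purity does not suffice over every affine base.} Let $B$ be the complement of the diagonal in $\bP^1\times\bP^1$, and let $W\subset B$ be a line of one ruling, so that $B\m W\simeq\bC^2$. The canonical section of $\cO(W)$ defines a function $s$ on the total space $L$ of $\cO(-W)$. Put $X=L\m\{s=1\}$. Since $\{s=1\}\simeq\bC^2$, the map $H^k(L)\to H^k(X)$ is onto for $k\ge2$. So the affine threefold $X$ is $H^k$-pure for all $k\ge2$. The projection to $B$ is smooth with trivial monodromy. Yet its fibres are $\bC$ over $W$ and $\bC^*$ elsewhere.
\end{remark}

\begin{remark}
\emph{The fibres must be curves.} The polynomial $xyz+y+z$ on $\bC^3$ has no critical points and has irreducible fibres. The action $(x,y,z)\mapsto(t^{-1}x,ty,tz)$ trivialises it over $\bC^*$, so its monodromy is trivial. But the fibre over $0$ has Euler characteristic $1$, while the other fibres have Euler characteristic $2$.
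\end{remark}

\begin{remark}
\emph{Betti numbers do not force irreducibility.} Let $h:F\to\bC$ be a finite map of degree at least two from a nonsingular curve. The map $\bC^2\times F\to\bC^2$, $(w,z,p)\mapsto(w,wz+h(p))$, has general fibre $F$. Its general fibre over $\{w=0\}$ is a union of several lines.
\end{remark}

\begin{theorem}\label{t:main}
Let $f:X\to B$ be a family of curves with general fibre $F$, and let $n=\dim B$. If $B$ has coniveau zero, the following are equivalent.
\begin{enumerate}
\item $\Mon f=1$, and $\iota_k(X)\le\iota_k(B\times F)$ for $k=2$ and for $k=3,5,\dots,2n+1$.
\item $b_k(X)=b_k(B\times F)$ for all $k$.
\item $f$ is standard.
\end{enumerate}
For arbitrary $B$, the family is standard if and only if every point of $B$ has arbitrarily small Zariski neighbourhoods $B'$ such that $X_{B'}\to B'$ satisfies {\rm(a)}. The same is true with {\rm(b)} in place of {\rm(a)}.
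\end{theorem}

For the proof we compare $X$ with $B\times F$ by a Leray--Hirsch map. Deligne's splitting \cite{De} grades complex cohomology by weights, compatibly with morphisms of mixed Hodge structures and with cup products. In the three lemmas below we assume $\Mon f=1$ and \eqref{eq:star}.

By Lemma \ref{l:lift} we may choose a weight-graded subspace $V=V^0\oplus V^1\oplus V^2$ of $H^*(X)$ which restricts isomorphically onto $H^*(F)$. We obtain a map preserving degrees and weights,
\[
\lambda:H^*(B\times F)=H^*(B)\otimes V\to H^*(X),\qquad \alpha\otimes v\mapsto f^*\alpha\cup v .
\]
Its analogue $\lambda_U$ over $U$ is an isomorphism, by the Leray--Hirsch theorem. By \eqref{eq:star}, $H^j(B)\to H^j(U)$ is injective for $j\le2$. So $\lambda$ is injective in degree $2$.

Say that $f$ has \emph{excess at least $d$ in degree $k$} if
\[
b_k(X)\ge b_k(B\times F)+d\quad\text{and}\quad\iota_k(X)\ge\iota_k(B\times F)+d .
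\]
This holds if $\lambda$ is injective in degree $k$ and the part of weight $>k$ of its cokernel in that degree has dimension at least $d$.

\begin{lemma}\label{l:divisors}
Suppose that $f$ is degenerate along $d\ge1$ prime divisors. If $B$ has coniveau zero, then $f$ has excess at least $d$ in degree $2$. In general, $f$ has positive excess in degree $2$ over all sufficiently small Zariski neighbourhoods of some point of $B$.
\end{lemma}

\begin{proof}
Let $W$ be such a divisor, and write $f^*W=mE$. Choose proper closed subsets $Y\subset W$ and $Z\subset E$, with $f^{-1}(Y)\subset Z$, as follows. The sets $W^\circ=W\m Y$ and $E^\circ=E\m Z$ are nonsingular, and $E^\circ\to W^\circ$ is a locally trivial fibration with connected fibres.

By degeneracy and Lemma \ref{l:lift}, some non-zero $v\in V^1$ vanishes on the fibres of $E^\circ$. Such classes form a graded subspace, so we may take $v$ of weight $1$ or $2$. Then $v|_{E^\circ}=f^*\beta$ for some $\beta\in H^1(W^\circ)$ of the same weight.

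The map $f$ pulls the Thom class of $W^\circ$ back to $m$ times that of $E^\circ$. The Gysin sequences therefore form a commutative diagram
\[
\begin{array}{ccccc}
H^2(B\m W)&\xrightarrow{\Res}&H^1(W^\circ)&\longrightarrow&H^3(B\m Y)\\[2pt]
\downarrow{\scriptstyle f^*}&&\downarrow{\scriptstyle mf^*}&&\downarrow{\scriptstyle f^*}\\[2pt]
H^2(X\m E)&\xrightarrow{\Res}&H^1(E^\circ)&\longrightarrow&H^3(X\m Z).
\end{array}
\]
Let $\gamma\in H^3(B\m Y)$ be the image of $\beta$. It vanishes on $B\m W$, and
\[
f^*\gamma=m[E^\circ]\cup v=f^*[W]\cup v=0 .
\]

Suppose that $B$ has coniveau zero. The obstruction to extending $\gamma$ to $B$ lies in $H^4_Y(B)$, which has as a basis the components of $Y$ of codimension two in $B$. Their pull-backs are positive multiples of distinct components of $Z$, so $H^4_Y(B)\to H^4_Z(X)$ is injective. Since $f^*\gamma=0$, the obstruction vanishes. The extension of $\gamma$ is zero on $B\m W$, so $\gamma=0$.

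For general $B$, choose a point of $W^\circ$. By \eqref{eq:BO}, $\gamma$ vanishes on every sufficiently small neighbourhood of it, and we replace $B$ by any such neighbourhood.

In both situations $\beta=\Res c_W$ for a homogeneous class $c_W\in H^2(B\m W)$. Take $a_W\in H^1(B\m W)$ of weight $2$ and residue $1$, and put $v_W=v$. The class
\[
\theta_W=f^*a_W\cup v_W-f^*c_W\in H^2(X\m E)
\]
has weight $3$ or $4$, and its residue is $mv|_{E^\circ}-mf^*\beta=0$. It extends with the same weight to $X\m Z$, and then to $X$, because $Z$ has codimension at least two.

Over $U$ we have $\theta_W=\lambda_U(a_W\otimes v_W-c_W\otimes1)$. If $\sum t_W\theta_W$ lies in the image of $\lambda$, then $\sum t_Wa_W\otimes v_W$ lies in $H^1(B)\otimes V^1$. Taking the residue along $W$ gives $t_W=0$. So the $\theta_W$ are independent in $\coker\lambda$.
\end{proof}

Now let $X'$ be an envelope. We may choose $V$ to consist of restrictions of classes on $X'$. If $X'$ is nonsingular this is automatic, since $X'\m X$ has codimension at least two. Otherwise $V^1=0$, and for $F\simeq\bP^1$ we span $V^2$ by an ample class of $X'$.

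\begin{lemma}\label{l:duality}
The map to Borel--Moore homology
\[
\lambda':H^k(B\times F)\to H^{\BM}_{2n+2-k}(X'),\qquad\alpha\otimes v\mapsto(f'^*\alpha\cup v)\cap[X'],
\]
is an isomorphism for every $k$.
\end{lemma}

\begin{proof}
The space $V$ restricts isomorphically onto the cohomology of every fibre of $f'$. This is clear if $b_1(F)=0$. It follows from local triviality in type (S4), and from the homotopy between orbit maps in type (S3).

Since $X'\m X$ is finite in each fibre, $R^2f'_!\bC=R^2f_!\bC$. The flat map $f$ has a trace $R^2f_!\bC\to\bC_B$, which at $b$ is integration over the reduced fibre times its multiplicity \cite[XVIII, 2.9]{SGA}. Cup product with $V$, followed by the trace, defines a morphism
\[
Rf'_!\bC\longrightarrow\bigoplus_j(V^j)^*\otimes\bC_B[j-2].
\]
It is an isomorphism on stalks, by Poincar\'e duality on the nonsingular reduced fibres of $f'$. Apply $H^*_c(B,-)$ and dualise.
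\end{proof}

\begin{lemma}\label{l:holes}
Suppose that $Z=X'\m X$ is non-empty, of dimension $e$, and put $k=2(n-e)+1\in\{3,5,\dots,2n+1\}$. If $B$ has coniveau zero, then $f$ has positive excess in degree $k$. In general, this holds over all sufficiently small Zariski neighbourhoods of some point of $B$.
\end{lemma}

\begin{proof}
Let $Z_0$ be a component of $Z$ of dimension $e$. By Lemma \ref{l:duality}, its class in $H^{\BM}_{2e}(X')$ is $\lambda'(\sum\alpha_i\otimes v_i)$, where the $v_i$ form a basis of $V$. This class vanishes over a dense open subset of $B$. By the same lemma over that subset, the $\alpha_i$ vanish there.

If $B$ has coniveau zero, the $\alpha_i$ are therefore zero. In general, by \eqref{eq:BO}, they become zero when we replace $B$ by any sufficiently small neighbourhood of a chosen point of $f'(Z_0)$. So we may assume $[Z_0]=0$.

Poincar\'e duality gives $H^k(X)=H^{\BM}_{2e+1}(X)$, and $H^{\BM}_{2e+1}(Z)=0$. Hence we have an exact sequence
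\[
0\to H^{\BM}_{2e+1}(X')\to H^k(X)\to H^{\BM}_{2e}(Z)\to H^{\BM}_{2e}(X').
\]
By Lemma \ref{l:duality}, the map into $H^k(X)$ is identified with $\lambda$. So $\lambda$ is injective in degree $k$, and its cokernel is a subspace of $H^{\BM}_{2e}(Z)$ containing $[Z_0]$. With the Tate twist from Poincar\'e duality, this space has weight $2(n+1)-2e=k+1$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:main}}
Let $f$ be standard. Then $\Mon f=1$ by Proposition \ref{p:standard}. Over any open set satisfying \eqref{eq:star}, Lemma \ref{l:duality} with $X'=X$ shows that $\lambda$ is an isomorphism. This gives (a) and (b), in both the global and the local form.

Conversely, suppose that (b) holds over some non-empty open subset of $B$. By Lemma \ref{l:lift}, all of $H^1(F)$ comes from the total space over that subset, so $\Mon f=1$. We may thus assume $\Mon f=1$ in all cases.

If $f$ is not standard, Theorem \ref{t:envelope} shows that either $f$ is degenerate along some divisor, or it has an envelope $X'\ne X$. If $B$ has coniveau zero, Lemma \ref{l:divisors} or Lemma \ref{l:holes} contradicts both (a) and (b). For general $B$, first restrict to a neighbourhood satisfying \eqref{eq:star} of a point of that divisor, or of a point of $f'(X'\m X)$. The same lemmas then contradict the local forms of (a) and (b).
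\qed

\begin{corollary}\label{c:pure}
Let $f$ be a family of curves with $\Mon f=1$ over a base of coniveau zero.
\begin{enumerate}
\item Suppose that $X$ is $H^k$-pure for $k=2$ and $k=3,5,\dots,2n+1$. Then the reduced fibres are nonsingular and diffeomorphic, and $f$ is locally trivial if the fibres are reduced. They are reduced unless $F$ is $\bC$, $\bC^*$ or an elliptic curve.
\item If $f$ is affine, then it is standard over the complement of at most $\iota_2(X)-\iota_2(B\times F)$ prime divisors. In particular, $H^2$-purity alone then suffices in {\rm(a)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{t:main} and Proposition \ref{p:standard}. For (b), remove the degenerate divisors from $B$. Lemma \ref{l:divisors} and the injectivity of $\lambda$ in degree $2$ bound their number. Over the remaining set there is an envelope $X'$. The complement of an affine open set has pure codimension one, so $X'=X$ there.
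\end{proof}

\begin{corollary}\label{c:affinespace}
A family of curves $X\to\bC^n$ with reduced fibres is algebraically isomorphic to the projection $\bC^n\times F\to\bC^n$ if and only if $\Mon f=1$ and $X$ is $H^k$-pure for all $k\ge2$.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. If they hold, then $f$ is standard and locally trivial.

In type (S1), $f$ is trivial by the vanishing of the Brauer group of $\bC^n$ and the Quillen--Suslin theorem. Bundles of affine lines and principal $\bC^*$-bundles over $\bC^n$ are trivial, since $\operatorname{Pic}$ and $H^1(\cO)$ vanish. In the elliptic case the action is free, so the proof of Theorem \ref{t:envelope} exhibits $X$ as a finite unramified cover of $\bC^n\times G$. Such a cover is a product.

In type (S4) with $g\ge1$, every morphism $\bC^n\to\bar F$ is constant. If $g=0$, move three of the sections to $0$, $1$ and $\infty$. The others become units on $\bC^n$, hence constants.
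\end{proof}

\section{Counting atypical fibres on a surface}\label{s:bound}

In this section $X$ is any nonsingular quasi-projective surface, and $f:X\to C$ is a morphism onto a nonsingular affine curve with connected general fibre $F$. The fibres may be reducible and the monodromy is arbitrary. Let $\bar f:\bar X\to\bar C$ be a nonsingular projective completion such that $D=\bar X\m X$ is a simple normal crossing divisor. Let $\delta$ be the number of horizontal components of $D$, and let $\bar F_p=\bar f^{-1}(p)$.

For $p\in C$, let $a_p$ be the number of irreducible components of $F_p$, and let $T_p$ be the local monodromy on $H^1(F)$. We call $p$ \emph{typical} if $f$ is locally trivial near $p$.

\begin{definition}
A \emph{Seifert value} is a point $p$ such that $F_p$ is a multiple of a nonsingular curve diffeomorphic to $F$, where $F$ is $\bC$, $\bC^*$ or elliptic. A value $p$ is \emph{hidden} if $a_p=1$ and $T_p=1$, but $p$ is neither typical nor a Seifert value with non-reduced fibre.
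\end{definition}

Let $\rho(X)$ be the dimension of the span of the divisor classes in $H^2(X)$. Let $\mu$ be the dimension of $\operatorname{NS}(\bar X)_\bQ$ modulo an ample class and all components of fibres. By the Shioda--Tate theorem \cite{Sh}, $\mu$ is the Mordell--Weil rank of $\bar f$.

\begin{theorem}\label{t:count}
With this notation:
\begin{enumerate}
\item $\sum_{p\in C}(a_p-1)=\rho(X)+\delta-1-\mu-\bigl(\iota_1(X)-\iota_1(C)\bigr)\le\rho(X)+\delta-1$.
\item There are at most $\iota_2(X)+\iota_3(X)$ hidden values.
\end{enumerate}
The reducible fibres and the hidden values together number at most $b_2(X)+b_3(X)+\delta-1$. This bound is attained for all prescribed $b_2,b_3\ge0$ and $\delta\ge1$.
\end{theorem}

We prepare the proof of (b) with two lemmas. Let $\Sigma\subset C$ be a finite set of points with $a_p=1$. For $p\in\Sigma$, let $A_p$ be the closure in $\bar X$ of the reduced fibre. After blowing up points of $D$, we may assume that no horizontal component meets $A_p$. For each connected component $\Gamma$ of $D\cap\bar F_p$, let $k(\Gamma)$ be the number of points where $\Gamma$ meets the horizontal part of $D$. Put
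\[
e_p=\sum_\Gamma\bigl(b_1(\Gamma)+|k(\Gamma)-1|\bigr).
\]

\begin{lemma}\label{l:global}
$\sum_{p\in\Sigma}e_p\le\iota_2(X)+\iota_3(X)$.
\end{lemma}

\begin{proof}
The exact sequence of $(\bar X,D)$ and duality give, as in \cite[Lemma 3.3]{PT},
\[
\iota_3(X)=b_0(D)-1,\qquad\iota_2(X)=\dim\coker\bigl(H^1(\bar X)\to H^1(D)\bigr).
\]
Choose $\infty\in\bar C\m C$. The union $D_0$ of $\bar F_\infty$ and the horizontal components is connected. Each $\Gamma$ with $k(\Gamma)=0$ is a connected component of $D$ disjoint from $D_0$. So there are at most $\iota_3(X)$ of these.

Let $D'$ be the union of $D_0$ and all the $\Gamma$ over $\Sigma$. Then
\[
b_1(D')=b_1(D_0)+\sum_\Gamma\bigl(b_1(\Gamma)+\max(k(\Gamma)-1,0)\bigr).
\]
A class in $H^1(\bar X)$ which vanishes on $D_0$ vanishes on $\bar F_\infty$, hence on the nearby fibres. It therefore comes from $H^1(\bar C)$. If there is a horizontal component, the class is zero. If there is none, it vanishes on the vertical curve $D'$.

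So $H^1(\bar X)\to H^1(D')$ has rank at most $b_1(D_0)$. As $H^1(D)\to H^1(D')$ is onto, we get $\iota_2(X)\ge b_1(D')-b_1(D_0)$. Adding the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{l:local}
If $p\in\Sigma$, $T_p=1$ and $e_p=0$, then $p$ is not hidden.
\end{lemma}

\begin{proof}
Let $F$ have genus $g$ and $r$ punctures, and let $A=A_p$ have multiplicity $m$ in the fibre. Since $T_p$ fixes the punctures, the horizontal part of $D$ consists near $p$ of $r$ disjoint sections.

By the local invariant cycle theorem \cite{Cl} (see also the proof of \cite[Proposition 2.2]{PT}), $H^1(\bar F_p)$ is isomorphic to the limit mixed Hodge structure on $H^1(\bar F)$. The latter is pure of weight $1$, because $T_p=1$. So $\bar F_p$ has no loops, and the geometric genera of its components add up to $g$.

Since $e_p=0$, the curve $A$ has geometric genus $g$, and $D\cap\bar F_p$ consists of $r$ trees of rational curves $\Gamma_1,\dots,\Gamma_r$. Each tree meets exactly one section, and meets $A$ in exactly one point.

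It suffices to treat the cases below. Whenever we can contract all the $\Gamma_j$ and obtain a nonsingular reduced fibre, the sections pass through $r$ distinct points of it. Near $p$, the surface $X$ is then the complement of disjoint sections in a smooth proper family, and $p$ is typical.

\smallskip\noindent
\textit{Case $g\ge1$.}
Pass to the relatively minimal model near $p$. The curve $A$ survives, with image $A'$. The canonical divisor is nef on the fibre and $A'^2\le0$, so
\[
2g-2\ge m\bigl(2p_a(A')-2-A'^2\bigr)\ge m(2g-2).
\]
Hence $p_a(A')=g$ and $A'^2=0$, and $m=1$ if $g\ge2$. So $A'$ is nonsingular, $A\simeq A'$, and the whole fibre is $mA'$. If $r\ge1$, a section forces $m=1$. Thus either $p$ is typical, or $F$ is elliptic and $F_p$ is a multiple of a nonsingular elliptic curve.

\smallskip\noindent
\textit{Case $g=0$.}
We use the standard facts on fibres of ruled surfaces \cite[Ch.~3, \S1.4]{Mi}. The curve $A$ is nonsingular. If $m=1$, all the other components can be contracted, so $p$ is typical.

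Let $m>1$, and contract $(-1)$-curves of the fibre other than $A$ as long as possible. No $\Gamma_j$ disappears, since a section cannot meet a multiple component. The fibre remains reducible, as a ruled surface has no multiple fibres. So $r\ge1$, and the image of $A$ is a $(-1)$-curve. Such a curve meets at most two other components, which gives $r\le2$. Thus $F$ is $\bC$ or $\bC^*$, and so is the reduced fibre over $p$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:count}}
(a). Let $n_p$ be the number of components of $\bar F_p$, and let $s=|\bar C\m C|=\iota_1(C)+1$. By Zariski's lemma,
\[
\rho(\bar X)=2+\mu+\sum_{p\in\bar C}(n_p-1).
\]
The components of $D$ span the kernel of $H^2(\bar X)\to H^2(X)$, and the space of relations among them has dimension $\iota_1(X)$. Hence
\[
\rho(X)=\rho(\bar X)-\Bigl(\delta+\sum_{p\in C}(n_p-a_p)+\sum_{p\notin C}n_p\Bigr)+\iota_1(X).
\]
Combining the two formulas gives the equality. The inequality follows because $H^1(C)\to H^1(X)$ is injective.

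(b). Take for $\Sigma$ the finite set of hidden values. Each has $e_p\ge1$ by Lemma \ref{l:local}, and Lemma \ref{l:global} applies.

Divisor classes have weight $2$, so $\rho(X)+\iota_2(X)\le b_2(X)$. This gives the combined bound.

For sharpness, start with $x+yP(x)$ on $\bC^2$, where $P\ne0$ has exactly $\delta-1$ distinct roots. This map has $\delta$ horizontal components and $\delta-1$ reducible fibres. Blow up $b_2$ points and delete $b_3$ points, all in distinct typical fibres. The resulting surface has these Betti numbers. Each blow-up adds a reducible fibre, and each deletion adds a hidden value.
\qed

\begin{corollary}\label{c:local}
Let $X$ be $H^2$-pure and $H^3$-pure. Then $p\in C$ is typical if and only if $F_p$ is irreducible and reduced and $T_p=1$. If $F_p$ is irreducible and non-reduced and $T_p=1$, then $p$ is a Seifert value. \qed
\end{corollary}

\begin{example}
Corollary \ref{c:local} has no analogue over a base of higher dimension, even for polynomial maps. Consider $\bC^3\to\bC^2$, $(x,y,t)\mapsto(x+tx^2y,\,t)$. Over the values $(c,t)$ with $c\ne0$, the fibres are nonsingular and irreducible. The monodromy is trivial, since $dx/x$ spans $H^1$ of each fibre with $t\ne0$. But these fibres are $\bC^*$, while those with $t=0$ are $\bC$.
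\end{example}

\begin{thebibliography}{GKMMR}

\bibitem[ACD]{ACD}
E. Artal Bartolo, P. Cassou-Nogu\`es, A. Dimca, \emph{Sur la topologie des polyn\^omes complexes}. Singularities (Oberwolfach, 1996), 317--343, Progr. Math. 162, Birkh\"auser, 1998.

\bibitem[BO]{BO}
S. Bloch, A. Ogus, \emph{Gersten's conjecture and the homology of schemes}. Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 181--201.

\bibitem[Cl]{Cl}
C.H. Clemens, \emph{Degeneration of K\"ahler manifolds}. Duke Math. J. 44 (1977), 215--290.

\bibitem[De]{De}
P. Deligne, \emph{Th\'eorie de Hodge. II}. Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Di]{Di}
A. Dimca, \emph{Monodromy at infinity for polynomials in two variables}. J. Algebraic Geom. 7 (1998), 771--779.

\bibitem[EGA]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV, quatri\`eme partie}. Publ. Math. IH\'ES 32 (1967).

\bibitem[GKMMR]{GKMMR}
R.V. Gurjar, M. Koras, K. Masuda, M. Miyanishi, P. Russell, \emph{$\mathbb A^1_*$-fibrations on affine threefolds}. arXiv:1211.1757.

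\bibitem[HV]{HV}
N. Honda, J. Viaclovsky, \emph{Some remarks on fibrations in complex geometry}. arXiv:2504.14420.

\bibitem[JT]{JT}
C. Joi\c ta, M. Tib\u ar, \emph{Bifurcation set of multi-parameter families of complex curves}. arXiv:1512.07499.

\bibitem[Kal]{Kal}
S. Kaliman, \emph{Two remarks on polynomials in two variables}. Pacific J. Math. 154 (1992), 285--295.

\bibitem[KM]{KM}
T. Kambayashi, M. Miyanishi, \emph{On flat fibrations by the affine line}. Illinois J. Math. 22 (1978), 662--671.

\bibitem[Ko]{Ko}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Mi]{Mi}
M. Miyanishi, \emph{Open algebraic surfaces}. CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[MS]{MS}
M. Miyanishi, T. Sugie, \emph{Generically rational polynomials}. Osaka J. Math. 17 (1980), 339--362.

\bibitem[NN]{NN}
W. Neumann, P. Norbury, \emph{Vanishing cycles and monodromy of complex polynomials}. Duke Math. J. 101 (2000), 487--497.

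\bibitem[PT]{PT}
A.J. Parameswaran, M. Tib\u ar, \emph{On the geometry of regular maps from a quasi-projective surface to a curve}. arXiv:1307.2343.

\bibitem[Ro]{Ro}
A. Roy, \emph{On smooth affine surfaces with the cohomology of a smooth curve}. arXiv:2608.23021.

\bibitem[SGA]{SGA}
M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}. Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Sh]{Sh}
T. Shioda, \emph{Mordell--Weil lattices for higher genus fibration over a curve}. New trends in algebraic geometry (Warwick, 1996), 359--373, Cambridge Univ. Press, 1999.

\bibitem[Za]{Za}
M.G. Zaidenberg, \emph{Isotrivial families of curves on affine surfaces, and the characterization of the affine plane}. Math. USSR-Izv. 30 (1988), 503--532; additions and corrections, ibid. 38 (1992), 435--437.

\end{thebibliography}
\end{document}
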